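\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ma}{\mathbf}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{The number of cyclic lattice polygons of bounded radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $m\geq 5$ we count, up to translation, the sets of $m$ points of $\Z^2$ that lie on a circle of radius at most $R$. We obtain an asymptotic formula with main term $c_mR^2(\log R)^{2^{m-1}-1}$, where $c_m$ is an explicit Euler product.
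\end{abstract}
\maketitle

\section{Introduction}

Three non-collinear points of $\Z^2$ always lie on a circle, but this circle seldom meets the lattice again. For $m\geq3$, let $P_m(R)$ be the number of translation classes of $m$-element subsets of $\Z^2$ which lie on a circle of radius at most $R$. Huxley and Konyagin \cite{HK} showed that $P_3(R)$ and $P_4(R)$ have orders $R^4$ and $R^3$. Almost all of the quadrilaterals have a pair of parallel sides. Calling the others \emph{asymmetric}, and writing $P_4'(R)$ for their number, they proved that
$$
P_4'(R)\ll R^{76/29+\ve}.
$$
This estimate has since been applied to the no-four-on-a-circle problem by Ghosal, Goenka and Keevash \cite{GGK}. It is also the source of the best published upper bound that we know of for $m\geq5$. In the other direction, put
$$
\kappa:=2^{m-1}-1.
$$
Plunkett-Levin \cite{PL} obtained a lower bound for $P_m(R)$ of order $R^2(\log R)^\kappa$, and conjectured that for five points her lower bound is an asymptotic formula. Our aim is to determine the asymptotic behaviour of $P_m(R)$ for every $m\geq5$.

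To describe the leading constant, let $\chi$ be the non-principal character modulo $4$. Put
$$
E_p:=\Big(1-\frac1p\Big)^2\sum_{\ell\geq0}\frac{(\ell+1)^m}{p^\ell}
$$
if $\chi(p)=1$, and $E_p:=1$ otherwise. Define
$$
\sigma_2:=2+2^{2-m}+\frac{3\cdot2^{1-m}}{2^{m-3}-1},\qquad
\sigma_p:=E_p+\frac{(1-p^{-2})(1-\chi(p)/p)^{1-m}}{p^{m-3}-1}\quad(p>2).
$$

\begin{thm}\label{main}
Let $m\geq5$. As $R\to\infty$ we have
$$
P_m(R)=c_mR^2(\log R)^{\kappa}\big(1+o(1)\big),
$$
where
$$
c_m:=\frac{4^{m-1}2^\kappa\pi}{m!\,\kappa!}\prod_p\Big(1-\frac1p\Big)^\kappa\sigma_p>0,
$$
the primes being taken in increasing order.
\end{thm}

This is a formula of the shape conjectured in \cite{PL}. The constant is computed here from first principles, and we have not compared it with the coefficient given there. For quadrilaterals we do not reach the exponent $2$ that one expects, but our argument yields the following improvement along the way.

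\begin{thm}\label{four}
We have $P_4'(R)\ll R^{12/5+\ve}$ for any $\ve>0$.
\end{thm}

The main term in Theorem \ref{main} comes from circles whose centres have small denominator. We shall show that large denominators contribute $O(R^2(\log R)^{14+\ve})$, which is just sufficient when $m=5$. There is no power of $R$ to spare, so that divisor functions have to be averaged, uniformly in all the parameters, rather than bounded individually.

The chief estimate of this kind concerns the affine relation between four points. Let $\mathcal K$ be the set of primitive $\ma k\in\Z^4$ such that $k_1+\dots+k_4=0$ and no non-empty proper subsum vanishes. For $\ma k\in\mathcal K$ write
\begin{equation}\label{torsor}
d_{ij}:=\gcd(k_i,k_j),\quad k_i=a_i\prod_{j\neq i}d_{ij},\quad
\Delta:=|a_1a_2a_3a_4|,\quad K:=\max|k_i|.
\end{equation}
No prime divides three of the $k_i$. Hence the six $d_{ij}$ are pairwise coprime, and the $a_i$ are pairwise coprime integers. Let $h_\lambda$ be the multiplicative function with $h_\lambda(p)=\lambda$ if $\chi(p)=1$, with $h_\lambda(p)=0$ if $\chi(p)=-1$, and with $h_\lambda(p^\ell)=(\ell+1)^5$ at all other prime powers.

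\begin{thm}\label{cayley}
Let $\lambda\in\{2,4\}$ and $\ve>0$. Then
$$
\sum_{\ma k\in\mathcal K,\ K\leq R}\frac{h_\lambda(\Delta)}{K\Delta^{1/2}}\ll(\log R)^{2\lambda+6+\ve}.
$$
\end{thm}

The reciprocals of the $k_i$ give a point on Cayley's cubic surface. Thus Theorem \ref{cayley} is a weighted relative of Heath-Brown's estimate \cite{cay} for that surface, and we shall use his two methods of counting. At the point where their ranges meet, neither leaves room to average the weights. There we use Poisson summation to reach a divisor problem on the complete graph with four vertices. Poisson summation is also used in Zhao's recent work \cite{zhao} on the unweighted count.

Throughout, $R$ is large and $\cL:=\log R$. We write $x\sim X$ for $X\leq x<2X$, and dyadic parameters run over $1,2,4,\dots$. Implied constants may depend on $m$, $\ve$ and any other fixed parameters.

\section{Preliminaries}

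Our first lemma is proved by the method of Erd\H os \cite{erdos}, as developed by Shiu \cite{shiu} and Nair \cite{nair}. We include the argument because only upper bounds are available for the divisibility conditions.

\begin{lem}\label{erdos}
Fix $r$ and $C$. Let $h_i,\varrho_i$, for $1\leq i\leq r$, be non-negative multiplicative functions which are at most $(\ell+1)^C$ at $p^\ell$, with $1\leq h_i(p)\leq h_i(p^2)\leq\cdots$. Let $Y\geq1$, and let $\cA$ be a finite multiset of $r$-tuples of positive integers up to $(2Y)^C$. Suppose that
$$
\#\{\ma a\in\cA:\ l_i\mid a_i\text{ for all }i\}\leq X\prod_i\frac{\varrho_i(l_i)}{l_i}
$$
whenever $l_1\cdots l_r\leq Y$. Then
$$
\sum_{\ma a\in\cA}\prod_ih_i(a_i)\ll XE(\log2Y)^\ve,\qquad
E:=\exp\Big(\sum_i\sum_{p\leq Y}\frac{(h_i(p)-1)\varrho_i(p)}p\Big).
$$
\end{lem}

\begin{proof}
We may assume that $Y$ is large. Put $h(\ma a)=\prod h_i(a_i)$, and let $\ma a^{(u)}$ be the tuple of $Y^{1/u}$-smooth parts of the $a_i$. Place $\ma a$ in $\cA_u$ if $u\geq2$ is the least integer for which the entries of $\ma a^{(u)}$ have product at most $Y$. Then $u\ll\log Y$, and
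$h(\ma a)\ll\min\{e^{O(u)},Y^{\ve'}\}h(\ma a^{(u)})$ for any fixed $\ve'>0$. For $1<s\leq2$ we have $h_i^s=1*g_i$ with $g_i\geq0$, whence
$$
\sum_{\ma a\in\cA_u}h(\ma a^{(u)})^s\ll XE(\log Y)^{O(s-1)}.
$$
If $\ma a\in\cA_u$ and $u\geq3$, there are $Y^{1/(u-1)}$-smooth divisors $l_i\mid a_i$ with product in $(Y^{1/2},Y]$. Rankin's trick, with $\sigma=\min\{1/3,Bu/\log Y\}$, gives
$$
\#\cA_u\ll_BXY^{-\sigma/2}(\log Y)^{O(1)}.
$$
The exponent of the logarithm is independent of $B$, since $\sum(p^\sigma-1)/p\ll_B1$ over $p\leq Y^{1/(u-1)}$. The bound is trivial for $u=2$. By H\"older's inequality, $\cA_u$ contributes
$$
\ll\min\{e^{O(u)},Y^{\ve'}\}Y^{-\sigma(1-1/s)/2}XE(\log Y)^{O(s-1)}.
$$
We take $s$ close to $1$, then $B$ large and $\ve'$ small, and sum over $u$.
\end{proof}

We identify $\Z^2$ with $\Z[i]$ and write $\Nm$ for the norm. Given $q\geq1$, a Gaussian integer is \emph{$q$-primitive} if it is coprime to $q$ and to its own conjugate. A \emph{class modulo $q$} is a lattice
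$$
\{\theta\in\Z[i]:\ \bar\theta\equiv c\theta\ (\mathrm{mod}\ q)\},\qquad c\in\Z[i].
$$
Its index is at least $q/2$, since the map $\theta\mapsto\bar\theta-c\theta$ takes the values $1-c$ and $-i(1+c)$. Hence a class contains
\begin{equation}\label{latt}
O(1+X/q)
\end{equation}
$q$-primitive numbers of norm at most $X$. If $\theta\theta'$ lies in a given class, and $\theta'$ is given and coprime to $q$, then $\theta$ lies in a given class. For fixed $r,\delta>0$, with $r$ an integer, we claim that the $q$-primitive members of a class satisfy
\begin{equation}\label{divs}
\sum_{q^{1+\delta}\leq\Nm\theta\leq R^{O(1)}}\frac{\tau_r(\Nm\theta)}{\Nm\theta}\ll\frac{\cL^{r+\ve}}q.
\end{equation}
Indeed, if $l\mid\Nm\theta$, then $l$ is composed of split primes and $\theta$ is divisible by one of $2^{\omega(l)}$ numbers of norm $l$. For $l\leq X/q$ there are $O(2^{\omega(l)}X/ql)$ such $\theta$ with $\Nm\theta\leq X$. Lemma \ref{erdos} with $Y=X/q$, followed by dyadic summation, gives \eqref{divs}.

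For $q>1$ we call $\|\xi\|:=\log\Nm\xi/\log q$ the \emph{size} of $\xi$. The next lemma uses the averaging argument behind Plotkin's bound, as in work of Lenstra \cite{lenstra} and of Cilleruelo and C\'ordoba \cite{CC}.

\begin{lem}\label{plotkin}
Fix $\delta>0$ and let $q$ be large. Let $\alpha_1,\dots,\alpha_r$ be $q$-primitive, of total size at most $s$, and let $x\geq0$ satisfy $2x+s/2\leq2-\delta$. Then a class modulo $q$ contains $O(1)$ $q$-primitive numbers $\xi=\mu\lambda_1\cdots\lambda_r$ with $\|\mu\|\leq x$ and $\lambda_i\mid\alpha_i$.
\end{lem}

\begin{proof}
Take $M$ such numbers, distinct up to sign. A prime power dividing $\alpha_i$ divides exactly one of $\lambda_i,\lambda_i'$ for at most $M^2/4$ pairs $\{\xi,\xi'\}$. Hence there is a pair for which
$$
\xi\bar\xi'\Big/\prod_i\Nm\gcd(\lambda_i,\lambda_i')
$$
has size at most $2x+sM/(2M-2)$. This Gaussian integer is not real, and is congruent to its conjugate modulo $q$. Its norm is therefore at least $q^2/4$, which forces $M\ll1$.
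\end{proof}

We next parametrise the polygons. As in \cite{HK}, this rests on factorisation in $\Z[i]$. A \emph{frame} of length $m\geq3$ is a tuple $\ma w$ of $m$ distinct Gaussian integers with the same norm $n$ and no common prime factor. Thus $n$ is composed of split primes. Let $\fg$ be the ideal generated by the $w_j-w_k$. Any Gaussian prime dividing $n$ divides some but not all of the $w_j$, so $\fg$ is coprime to $n$. The identity $w_jw_k(\bar w_j-\bar w_k)=-n(w_j-w_k)$ then shows that $\fg=\bar\fg$. Hence $\fg$ is generated by $q_{\ma w}$ or $(1+i)q_{\ma w}$, for a positive integer $q_{\ma w}$. Put
$$
\rho:=(n/\Nm\fg)^{1/2}.
$$
If lattice points $z_1,\dots,z_m$ lie on a circle with centre $c$, then $c\in\Q(i)$. Thus $z_j-c=\alpha w_j$ for a frame $\ma w$ and a non-zero $\alpha\in\fg^{-1}$, unique up to a unit. Conversely each such pair gives a polygon. It follows that
\begin{equation}\label{param}
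P_m(R)=\frac1{4\cdot m!}\sum_{\ma w:\ \rho\leq R}\Big(\frac{\pi R^2}{\rho^2}+O\Big(\frac R\rho\Big)\Big).
\end{equation}

A \emph{marked frame} is a pair $(\ma w,q)$ with $q\mid q_{\ma w}$ and $n\leq2q^2R^2$. Its \emph{mass} is $q^2/n$. A frame with $\rho\leq R$ can be marked with $q_{\ma w}$, and then has mass at least $\rho^{-2}/2$. Conversely, a frame that can be marked has $\rho^2\leq2R^2$, and its markings have total mass $O(\rho^{-2})$.

Let $\pi$ run over a set of representatives for the split Gaussian primes, closed under conjugation. For a non-empty proper subset $S$ of $\{1,\dots,m\}$ define $\mu_S=\prod\pi^{e_\pi}$, where
$$
e_\pi=\max\Big\{0,\ \min_{j\in S}v_\pi(w_j)-\max_{j\notin S}v_\pi(w_j)\Big\}.
$$
Then $\mu_{S^c}=\bar\mu_S$, and $w_j$ is a unit times $\prod_{S\ni j}\mu_S$. We call $\{S,S^c\}$ a \emph{cut}, and $\mu_S$ its \emph{variable}. There are $\kappa$ cuts, and $n$ is the product of the norms of their variables. Let $\theta_{jk}$ be the product of the $\mu_S$ with $j\in S$ and $k\notin S$. It is the numerator of $w_j/w_k$, and in a marked frame it is $q$-primitive. For a unit $\iota_{jk}$ we have
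\begin{equation}\label{theta}
\frac{w_j}{w_k}=\iota_{jk}\frac{\theta_{jk}}{\bar\theta_{jk}},\qquad
\bar\theta_{jk}\equiv\iota_{jk}\theta_{jk}\ (\mathrm{mod}\ q),\qquad
\Nm\theta_{jk}\geq q^2/4.
\end{equation}
The units have $O(1)$ possibilities, and we regard them as fixed in upper bounds. Since $n^2\geq\Nm(\theta_{12}\theta_{13}\theta_{23})$, we have $q\ll R^2$ and $n\ll R^6$. Deleting entries and removing the common factor produces a \emph{subframe}, again marked by $q$. Its variables are the products of the $\mu_S$ with a given trace on the remaining indices.

A \emph{chain} is a sequence $e_1,\dots,e_r$ of pairs of indices. Let $G_t$ be the set of cuts that separate $e_t$ but no earlier pair. A \emph{box} is the set of marked frames with $q\sim Q$ and $\Nm\mu_S\sim M_S$, for given dyadic parameters.

\begin{lem}\label{chain}
Let $W_t$ be the product of the $M_S$ over the cuts in $G_t$. Then the box has mass
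$$
\ll Q^{2+\ve}\prod_{t=2}^r\min\{Q,W_t\}^{-1}.
$$
\end{lem}

\begin{proof}
Fix $q$, and choose the variables in $G_1,G_2,\dots$ in turn. By \eqref{theta}, the product of those in $G_t$, suitably conjugated, lies in a given class. If one of them has $M_S\geq Q$, we fix the others and apply \eqref{latt}. Otherwise we apply \eqref{latt} to the product and use the divisor bound. Either way there are $O(Q^\ve W_t/\min\{Q,W_t\})$ choices. The remaining variables are counted trivially, and it remains to note that $W_1\gg Q^2$.
\end{proof}

The \emph{gain} of a chain in a marked frame is
$\sum_{t\geq2}\min\{1,\sum_{G_t}\|\mu_S\|\}-2$.
For fixed $\delta>0$, the marked frames of a given length with $q\geq Q\geq2$ and a chain of gain at least $\delta$ therefore have mass
\begin{equation}\label{gain}
\ll\cL^{O(1)}Q^{-\delta/2}.
\end{equation}
Finally, \eqref{theta} shows that a marked frame of length $3$ has a variable of norm at least $q/2$. Hence any three indices can be labelled $1,2,3$ so that, for a chain beginning with $12,13$, we have
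\begin{equation}\label{tri}
\prod_{G_2}\Nm\mu_S\geq q/2.
\end{equation}

\section{Proof of Theorem \ref{cayley}}

Write $h=h_\lambda$, and let $h^+$ be the multiplicative function obtained by changing the values $h(p)=0$ to $1$. For $\ma k\in\mathcal K$ we have $k_1+k_2=d_{12}d_{34}v$ with $v$ a non-zero integer, so that
\begin{equation}\label{lin}
\Phi_1:=a_1d_{13}d_{14}+a_2d_{23}d_{24}=d_{34}v,\qquad
a_3d_{13}d_{23}+a_4d_{14}d_{24}=-d_{12}v.
\end{equation}
The identity $(k_1+k_2)(k_1+k_3)=k_2k_3-k_1k_4$ shows that $v$ divides
$$
\Phi_2:=a_2a_3d_{23}^2-a_1a_4d_{14}^2\neq0.
$$
In each of these three binomials the two terms are coprime.

\begin{lem}\label{base}
Let $j\in\{1,2\}$. Let the six variables of $\Phi_j$ run over dyadic ranges, of sizes at most $R$ and with product $B$, subject to $\Phi_j$ being non-zero with coprime terms. Then
$$
\sum\tau(|\Phi_j|)\prod_{i\leq2j}h(|a_i|)\ll B\cL^{j(\lambda-2)+2+\ve}.
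$$
\end{lem}

\begin{proof}
Following de la Bret\`eche and Browning \cite{BB}, we freeze all but one variable and use a bound which is uniform in the others. Let $x$, with $|x|\sim X$, have the longest range. Then $\Phi_j=bx^e+c\ll X^4$, where $e\leq2$ and $\gcd(bx,c)=1$. A prime power dividing $\Phi_j$ confines $x$ to at most $e$ residue classes, or four for a power of $2$. If $x$ is a $d_{ij}$, Lemma \ref{erdos} gives $\sum_x\tau(|\Phi_j|)\ll X\cL^{2+\ve}$. If $x$ is an $a_i$, then $e=1$ and it gives
$$
\sum_xh^+(|x|)\tau(|\Phi_j|)\ll X\cL^{(\lambda+1)/2+\ve}.
$$
We sum over the other variables with the standard bound $\sum_{a\leq A}h(a)\ll A(\log2A)^{\lambda/2-1}$.
\end{proof}

For the rest of this section we restrict to $|a_i|\sim A_i$ and $d_{ij}\sim D_{ij}$. Let $Z$ be the largest of these ten parameters and $V$ their product. Put $K_i=A_i\prod_jD_{ij}$ and $K_0=\max K_i$. We first treat the case in which all ten are nearly equal.

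\begin{lem}\label{centre}
There is an absolute constant $\eta>0$ with the following property. Suppose that all $A_i,D_{ij}\geq Z^{1-\eta}$ and that $L=l_1l_2l_3l_4\leq Z^\eta$. Then the number of $\ma k\in\mathcal K$ in these ranges with $l_i\mid a_i$ for all $i$ is $O(V/K_0L)$.
\end{lem}

\begin{proof}
We may assume that $Z$ is large and the $l_i$ are pairwise coprime. Fix a smooth $w\geq0$ which is supported on $1/2\leq|x|\leq3$ and equals $1$ on $1\leq|x|\leq2$. Put
$$
W(\ma a)=\prod_iw(a_i/A_i),\qquad c_i=\prod_{j\neq i}d_{ij},\qquad P=\prod_{i<j}d_{ij}.
$$
Write $e(x)=\exp(2\pi ix)$. The count is at most $L^{-1}\sum_\beta S(\beta)$, where $\beta_i$ runs over $0,1/l_i,\dots,(l_i-1)/l_i$ and
$$
S(\beta)=\sum_{\ma d}\sum_{\ma c\cdot\ma a=0}W(\ma a)e(-\beta\cdot\ma a)
=\sum_{\ma d}\sum_{\ma h\in\Z^4/\Z\ma c}\int_\R\widehat W(\ma h+\beta+t\ma c)\,dt.
$$
Here $\ma d$ has pairwise coprime entries, and we have used Poisson summation.

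Let $\{i,j,r,s\}=\{1,2,3,4\}$. By the Chinese remainder theorem, $\ma h\mapsto(h_iP/c_i)_i$ maps $\Z^4/\Z\ma c$ bijectively onto the set of $\ma y\in\Z^4/\Z(1,1,1,1)$ such that $d_{rs}\mid y_i-y_j$ for all six pairs. Put $z_i=L(h_i+\beta_i)P/c_i$, and translate so that $z_4=0$. We obtain
$$
S(\beta)=\sum_{\ma d}\sum_{\ma z\in\Z^3}\Psi(\ma d,\ma z)\prod_{i<j}I_{ij},\qquad
\Psi(\ma d,\ma z)=\int_\R\widehat W\Big(\Big(\frac{c_iz_i}{LP}+c_it\Big)_i\Big)dt.
$$
Here $I_{ij}$ is the indicator of $z_i-z_j\equiv b_{ij}d_{rs}\pmod{Ld_{rs}}$, and $b_{ij}$ depends only on $\beta$ and on $\ma d$ modulo $L$.

The function $\Psi$ decays rapidly beyond $|\ma z|=Z^{2+6\eta}$, so we may truncate there at will. In the variables $\ma d/Z$ and $\ma z/Z^2$, its derivatives of bounded order are $O(Z^{O(\eta)})$. Its Fourier transform in $\ma z$ is supported within $O(Z^{-2+6\eta})$ of the origin, and vanishes at the origin because $W(\ma0)=0$.

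The term $\ma z=\ma0$ occurs only if $\beta\cdot\ma a\in\Z$ for every integer solution of $\ma c\cdot\ma a=0$. Any three of the $c_i$ are coprime, so each $a_i$ takes the value $1$ on this lattice. Since the $l_i$ are pairwise coprime, it follows that $\beta=0$. The term then contributes $O(V/K_0)$.

If the $z_i$ take exactly three distinct values, there are $O(Z^{4+O(\eta)})$ choices for $\ma z$, and all but one of the $d_{rs}$ divide a non-zero difference. If they take two values, there are $O(Z^{2+O(\eta)})$ choices, and at most three $d_{rs}$ are free. These terms contribute $O(Z^{5+O(\eta)})$.

For the remaining terms, number the pairs $\nu=1,\dots,6$. Write $y_\nu=z_i-z_j$ and $d_\nu=d_{rs}$, and let $I_\nu^*$ be $I_\nu$ with the value at $y_\nu=0$ replaced by zero. Put $Y=Z^{1/64}$. We claim that
\begin{equation}\label{claim}
\sum_{\ma d}\sum_{\ma z}\Psi(\ma d,\ma z)\prod_\nu\gamma_\nu(d_\nu)I_\nu^*\ll Z^{6+O(\eta)}Y^{-1}
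\end{equation}
for any functions $|\gamma_\nu|\leq1$, where coprimality is no longer imposed on $\ma d$. We may fix $\ma d$ modulo $L$. Let $I_\nu^\sharp$ be the part of
$$
I_\nu=\frac1{Ld_\nu}\sum_{a\bmod Ld_\nu}e\Big(\frac{a(y_\nu-b_\nu d_\nu)}{Ld_\nu}\Big)
$$
in which $a/Ld_\nu$ has reduced denominator at most $Y_\nu=Y^{2^{\nu-1}}$. The frequencies of $\prod I_\nu^\sharp$ have denominators at most $Y^{63}<Z$. Hence $\sum_{\ma z}\Psi\prod I_\nu^\sharp=0$ for each $\ma d$, by Poisson summation. It suffices to bound the effect of replacing every $I_\nu^*$ by $I_\nu^\sharp$. By partial summation we may remove $\Psi$, at the cost of a factor $Z^{O(\eta)}$, if we confine the variables to intervals.

Let $f_\nu(y_\nu)=\sum_{d_\nu}\gamma_\nu I_\nu^*$ and $f_\nu^\sharp(y_\nu)=\sum_{d_\nu}\gamma_\nu I_\nu^\sharp$, each cut off to an interval of length $O(Z^{2+6\eta})$. A reduced fraction with denominator $u$ occurs in $\sum\gamma_\nu I_\nu$ with coefficient $O(1/u)$. Thus $f_\nu^\sharp\ll Y_\nu$, while $f_\nu\ll Z^\eta$ by the divisor bound. The fractions with $u\sim U$ are $(2U)^{-2}$-separated, so that
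$$
\sup_\alpha\Big|\sum_y(f_\nu-f_\nu^\sharp)(y)e(\alpha y)\Big|
\ll Z+\sum_{Y_\nu\ll U\ll LZ}\frac{Z^{2+6\eta}+U^2\log Z}U
\ll\frac{Z^{2+6\eta}}{Y_\nu}.
$$
We now make the replacements in the order $\nu=1,\dots,6$, as in the counting lemma for graphs. At the pair $ij$, translate so that $z_s=0$ and fix $z_r$. Each of the other five factors then depends on at most one of $z_i,z_j$. By Parseval's identity and Cauchy's inequality, the error is
$$
\ll Z^{6+O(\eta)}Y_1\cdots Y_{\nu-1}/Y_\nu=Z^{6+O(\eta)}Y^{-1}.
$$
This proves \eqref{claim}.

Finally we detect the fifteen coprimality conditions with the M\"obius function. By \eqref{claim}, the terms in which all fifteen divisors are at most $Y^{1/16}$ contribute $O(Z^{6+O(\eta)}Y^{-1/16})$. In any other term, two of the non-zero $y_\nu$ share a factor $g$ with $Y^{1/16}<g\leq2Z$. There are $O(Z^{6+O(\eta)}g^{-2})$ such $\ma z$, so the divisor bound gives the same estimate. The count is therefore
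$$
\ll V/K_0L+Z^{6-1/1024+O(\eta)}.
$$
Since $V/K_0L\geq Z^{6-11\eta}$, the lemma follows for small $\eta$.
\end{proof}

We can now prove Theorem \ref{cayley}. We shall use Heath-Brown's bound \cite[Lemma 3]{sqf}: if $\ma b\in\Z^3$ is primitive, the number of primitive $\ma x$ with $\ma b\cdot\ma x=0$ and $|x_i|\leq X_i$ is
\begin{equation}\label{HB}
\ll1+X_1X_2X_3/\max|b_i|X_i.
\end{equation}
Put
$$
H=K_0(A_1A_2A_3A_4)^{1/2},\qquad\vartheta=(K_1K_2K_3K_4)^{1/2}K_0^{-2}\leq1.
$$
Then $K\Delta^{1/2}\asymp H$ and $V/K_0=\vartheta H$. The sum of $\vartheta$ over all the dyadic parameters is $O(\cL^7)$, as one sees by fixing $K_0$ and the $D_{ij}$. Let
$$
B_{12}=A_1A_2D_{13}D_{14}D_{23}D_{24},\qquad C_{14}=A_1A_2A_3A_4D_{14}D_{23},
$$
and define $B_{ij},C_{ij}$ by symmetry. Let $\eta'>0$ be small in terms of $\eta$. Up to symmetry there are three cases.

Suppose first that $C_{14}\leq HZ^{-\eta'}$. Fix the variables of $\Phi_2$, and $v\mid\Phi_2$. Each equation in \eqref{lin} is linear in three of the remaining variables, and these determine the fourth. Using the better equation, \eqref{HB} gives $O(1+V/K_0C_{14})$ solutions. By Lemma \ref{base}, the contribution is $O((Z^{-\eta'}+\vartheta)\cL^{2\lambda-2+\ve})$. This sums to $O(\cL^{2\lambda+5+\ve})$.

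Suppose next that $B_{12}\leq HZ^{-\eta'}$. Fix the variables of $\Phi_1$, and $d_{34}\mid\Phi_1$. Apply \eqref{HB} to $(a_3/l_3,a_4/l_4,d_{12})$ in the second equation of \eqref{lin}. The number of solutions with $l_3\mid a_3$ and $l_4\mid a_4$ is $O(1+F/l_3l_4)$, where
$$
F=A_3A_4D_{12}D_{34}/\max\{K_3,K_4\}.
$$
If $F\leq Z^{\eta'/2}$, the contribution is $O(Z^{-\eta'/3})$, which sums to $O(1)$. Otherwise Lemma \ref{erdos} bounds the sum of $h^+(|a_3|)h^+(|a_4|)$ over the solutions by $O(F\cL^{\lambda-1+\ve})$. Moreover
$$
\frac FH\leq\frac1{B_{12}}\cdot\frac{(K_1K_2)^{1/2}}{\max\{K_1,K_2\}}\cdot\frac{(K_3K_4)^{1/2}}{\max\{K_3,K_4\}}.
$$
The last factor sums to $O(\cL^2)$ over $A_3,A_4,D_{12}$. There are at most $\tau(|\Phi_1|)$ choices for $d_{34}$ in all. The middle factor depends only on the six parameters in $B_{12}$, and sums to $O(\cL^5)$ over them. By Lemma \ref{base}, the total is
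$$
\ll\cL^{\lambda-1+\ve}\cdot\cL^2\cdot\cL^5\cdot\cL^{\lambda+\ve}=\cL^{2\lambda+6+2\ve}.
$$

In the last case all $B_{ij},C_{ij}>HZ^{-\eta'}$. Write $\approx$ for equality up to a factor $Z^{O(\eta')}$. The identity $B_{12}B_{34}C_{12}^2=\vartheta^2H^4$ and its permutations give $\vartheta\approx1$ and $B_{ij}\approx C_{ij}\approx H$. Hence $K_i\approx K_0$ for all $i$. Since $B_{ij}=K_iK_j/D_{ij}^2$, the $D_{ij}$ are all $\approx D_{12}$, and then the $A_i$ are all $\approx A_1$. Comparing $B_{12}$ with $C_{12}$ gives $A_1\approx D_{12}$. Thus Lemma \ref{centre} applies, and Lemma \ref{erdos} bounds the contribution by $O(\vartheta\cL^{2\lambda-2+\ve})$. This sums to $O(\cL^{2\lambda+5+\ve})$, and Theorem \ref{cayley} is proved.

\section{Proof of Theorem \ref{four}}

Let $\ma w$ be a frame of length $4$. The chords $w_1w_2$ and $w_3w_4$ are parallel precisely when the products $w_1w_2$ and $w_3w_4$ are equal. Suppose that $\ma w$ is asymmetric. Then the primitive vector $\ma k$ with
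$$
\sum k_i=0,\qquad\sum k_iw_i=0,
$$
which is unique up to sign, belongs to $\mathcal K$. We use the notation \eqref{torsor} for it. Let $t$ be the index in $\fg$ of the lattice spanned by the $w_i-w_j$. Put $N_i=\Nm\mu_{\{i\}}$ and $N_0=N_1N_2N_3N_4$.

\begin{lem}\label{local}
Each prime $p\equiv3\pmod4$ divides $\Delta$ to an even power. Moreover, if $q\mid q_{\ma w}$ and $u=N_0/\gcd(N_0,\Delta)$, then
$$
\frac q{N_0^{1/2}}\leq\frac{2t}{(u\Delta)^{1/2}}.
$$
\end{lem}

\begin{proof}
Put $\delta_{jk}=|\iota_{jk}\theta_{jk}-\bar\theta_{jk}|$, so that $|w_j-w_k|^2=n\delta_{jk}^2/\Nm\theta_{jk}$. The triangle $w_1w_2w_3$ has area $t|k_4|\Nm\fg/2$. This area is also the product of the sides divided by $4\sqrt n$. Since $\Nm(\theta_{12}\theta_{13}\theta_{23})=(n/N_4)^2$, we obtain
\begin{equation}\label{area}
2t|k_4|\Nm\fg=N_4\delta_{12}\delta_{13}\delta_{23},
\end{equation}
and similarly for the other indices.

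Fix $p$, and let $v$ be a valuation on $\overline\Q$ with $v(p)=1$. The numbers
$$
c_{jk}=v(\delta_{jk})=\max\{0,v(w_j/w_k-1)\}
$$
satisfy $c_{jk}\geq\min\{c_{jl},c_{lk}\}$. Their minimum is $c_0=v(\Nm\fg)/2\geq v(q)$. Let $s_i$ be the sum of $c_{jk}-c_0$ over the three pairs not containing $i$. Then \eqref{area} gives
$$
v(2tk_i)=c_0+s_i+v(N_i).
$$
The relation $c_{jk}>c_0$ divides the indices into at least two equivalence classes. If one class has three elements, the $s_i$ are $a,a,b,2a+b$ in some order, with $0\leq a\leq b$. Otherwise they are $a,a,b,b$.

Now $v(\Delta)$ is the difference between the two largest of the $v(k_i)$. If $p\equiv3\pmod4$, then $v(N_i)=0$ and $a\in\Z$, so that $v(\Delta)\in\{0,2a\}$ is even. For every $p$ we have $v(\Delta)\leq v(N_0)+2a$ and $v(2t)\geq c_0+a$. Hence $q^2\Delta/\gcd(N_0,\Delta)$ divides $4t^2$, as required.
\end{proof}

To count the frames with a given $\ma k$ we need a result of Browning and Heath-Brown \cite[Theorem 6]{BHB}. Take a ternary quadratic form whose matrix is integral, has determinant $\pm D\neq0$, and has $2\times2$ minors with bounded greatest common divisor. Then the number of its primitive zeros in a box of volume $\mathcal V$ centred at the origin is
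\begin{equation}\label{BHB}
\ll\tau(D)\big(1+(\mathcal V/D)^{1/3}\big).
\end{equation}
On passing to a reduced basis, the same holds for any symmetric convex body. If the lattice points of the body lie in a plane, there are only $O(1)$ primitive zeros.

\begin{lem}\label{conic}
The frames with a given $\ma k\in\mathcal K$ satisfy $tK\leq4\rho^2$. For $T\geq\Delta^{1/2}$, those with $t\leq T$ satisfy
$$
\sum t\rho^{-2}\ll\frac{\tau(\Delta)T}{K\Delta^{1/2}}.
$$
\end{lem}

\begin{proof}
Fix $\ma z_1,\dots,\ma z_4\in\Z^2$ whose differences generate $\Z^2$, with $\ma z_4=\ma0$ and $\sum k_i\ma z_i=\ma0$. A frame gives a linear map sending $\ma z_i$ to $(w_i-w_4)/g$, where $\fg=(g)$. Its Gram matrix $\ma F$ is integral, with determinant $t^2$. The matrix $\ma F$, up to scalars, determines the frame up to units and conjugation. Since the $w_i$ have equal norms,
$$
\tr(\ma F\ma A)=0,\qquad\text{where }\ \ma A=\sum k_i\ma z_i\ma z_i^T.
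$$

Given $p$, relabel so that $p\nmid k_3k_4$, noting that $\ma A$ is unchanged by translation. Then $\ma z_1,\ma z_2$ is a $\Z_p$-basis of determinant $\pm k_3$, in which $\ma A$ becomes
$$
\frac1{k_3}\begin{pmatrix}k_1(k_1+k_3)&k_1k_2\\k_1k_2&k_2(k_2+k_3)\end{pmatrix}.
$$
If $p\mid k_1k_2$, then $k_1+k_3$ and $k_2+k_3$ are units. It follows that $\ma A=\ma A_0\prod d_{ij}$, with $\ma A_0$ primitive and $|\det\ma A_0|=\Delta$. Also $\ma A_0$ is indefinite, because $\ma F$ is definite.

The form $2\det$ on integral symmetric matrices has determinant $2$. Its restriction to the plane $\tr(\ma F\ma A_0)=0$ has determinant $-\Delta$ or $-4\Delta$, and the entries of its matrix have greatest common divisor at most $2$. So \eqref{BHB} applies to the ternary form $2\det\ma F-2t^2$, with $D\in\{2\Delta,8\Delta\}$.

After a real change of variables of determinant $1$, the plane consists of the matrices $\mathrm{diag}(f_1,f_2)$, and its integer points have covolume $\asymp\Delta^{1/2}$. Let $X_1,X_2$ be the widths of $\{\ma z_i\}$ in the new coordinates. Then
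$$
K\leq X_1X_2,\qquad f_jX_j^2\leq4\rho^2,\qquad f_1f_2=t^2.
$$
This proves that $tK\leq4\rho^2$. The frames with $t\leq T$ and $4\rho^2/tK\sim J$ give zeros in a body of volume $O(J^2T^3\Delta^{-1/2})$ relative to the lattice. There are $O(\tau(\Delta)J^{2/3}T\Delta^{-1/2})$ of them, and each contributes $O(1/JK)$. We conclude by summing over $J$.
\end{proof}

Lemma \ref{local} gives $\tau(\Delta)\leq h_2(\Delta)$. Summing Lemma \ref{conic} over $O(\cL)$ values of $T$ and applying Theorem \ref{cayley}, we find that
\begin{equation}\label{quad}
\sum_{\rho^2\leq2R^2}\rho^{-2}\min\{1,t\Delta^{-1/2}\}\ll\cL^{11+\ve},
\end{equation}
where the sum is over asymmetric frames of length $4$. By Lemma \ref{local}, the corresponding marked frames satisfy
\begin{equation}\label{quad2}
\sum\frac{q^2}n\min\{1,qN_0^{-1/2}\}\ll\cL^{11+\ve}.
\end{equation}

To deduce Theorem \ref{four}, consider the asymmetric frames in a box, with $N_0\asymp N^4$. Lemma \ref{chain} and \eqref{tri}, with $N_4$ the largest of the $N_i$, bound their mass by $O(R^\ve\max\{1,Q/N\})$. By \eqref{quad2} it is also $O(R^\ve\max\{1,N^2/Q\})$. Since
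$$
n^4/N_0=\prod_{j<k}\Nm\theta_{jk}\gg Q^{12},
$$
we have $NQ\ll R^2$. The mass is therefore
$$
\ll R^\ve\big(1+(Q/N)^{3/5}(N^2/Q)^{2/5}\big)\ll R^{2/5+\ve}.
$$
Each frame accounts for $O(R^2\rho^{-2})$ quadrilaterals, and the theorem follows.

\section{Large denominators}

The purpose of this section is to prove the following estimate.

\begin{lem}\label{tail}
Let $m\geq5$. There is a constant $A$ such that the marked frames of length $m$ with $q>\cL^A$ have total mass $O(\cL^{14+\ve})$.
\end{lem}

We begin with length $5$. The variables are $\mu_j$ and $\mu_{jk}$, corresponding to singletons and pairs. Put
$$
x_j=\|\mu_j\|,\qquad y_{jk}=\|\mu_{jk}\|,\qquad\nu_j=\frac12\sum_{i\neq j}(x_i+y_{ij})-1.
$$
The subframe omitting $j$ then has $N_0^{1/2}=q^{1+\nu_j}$. A \emph{triple} is one of the fifteen lists $(x_j,y_{ab},y_{cd})$ in which the five indices are distinct. For a given labelling, write
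$$
U=x_1+x_2+y_{15}+y_{25},\quad V=x_3+x_4+y_{35}+y_{45},\quad z=x_5+y_{12}+y_{34}.
$$
For a chain beginning with $12,34$, the set $G_1$ has eight variables, with product $\theta_{12}$. The set $G_2$ has four, with product $\gamma=\mu_3\bar\mu_4\mu_{35}\bar\mu_{45}$ of size $V$. The remaining variables are $\mu_5,\mu_{12},\mu_{34}$. Each of $\theta_{15},\theta_{35},\theta_{13}$ involves a different two of them.

Let $\delta=1/1000$. We single out the marked frames which satisfy one of the following conditions for some labelling.
\begin{enumerate}
\item[(A)] There is a chain of gain at least $\delta$.
\item[(B)] $w_1w_2=w_3w_4$.
\item[(C)] The subframe $1234$ is asymmetric with $4t^2<\Delta$, we have $\nu_5\leq x_5\leq1-10\delta$, and every triple has sum at most $1+\delta$.
\item[(D)] $z\geq1$, $V\geq1+\delta$, and the two smallest of $x_5,y_{12},y_{34}$ have sum at most $1$.
\item[(E)] $z\geq1$, $1\leq V\leq1.1$, $x_5\leq0.05$ and $y_{12},y_{34}\leq0.55$.
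\end{enumerate}

\begin{lem}\label{types}
For $A$ large enough, the marked frames of types {\rm(A)--(E)} with $q>\cL^A$ have total mass $O(\cL^{14+\ve})$.
\end{lem}

\begin{proof}
Type (A) is covered by \eqref{gain}.

For type (B), let $b=v_\pi(w_3/w_1)$ and $c=v_\pi(w_4/w_1)$, so that $v_\pi(w_2/w_1)=b+c$. The numbers $0,b,c,b+c$ span an interval of length $|b|+|c|$. Its nearest point to $v_\pi(w_5/w_1)$ is the sum of an integer between $0$ and $b$ and an integer between $0$ and $c$. Hence there are factorisations $\theta_{31}=\alpha_1\alpha_2$ and $\theta_{41}=\beta_1\beta_2$ such that, up to a unit,
$$
\mu_5\alpha_1\beta_1=l\theta_{51},\qquad n=l^2\Nm(\theta_{51}\alpha_2\beta_2),
$$
for a positive integer $l$. Using $w_3$, $w_4$ or $w_2$ in place of $w_1$ interchanges and conjugates the factors in one or both factorisations. So we may suppose that $\alpha_2,\beta_2$ are the larger factors, with norms at least $q/2$. Given $l$ and $\theta_{51}$, there are $O(l^\ve\tau_3(\Nm\theta_{51}))$ choices for $\mu_5,\alpha_1,\beta_1$. Then $\alpha_2$ and $\beta_2$ lie in given classes. By \eqref{latt} and \eqref{divs}, the mass is
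$$
\ll\sum_{q\ll R^2}q^2\cdot\frac{\cL^{3+\ve}}q\Big(\frac\cL q\Big)^2\ll\cL^{6+\ve}.
$$

For type (C), fix the marked subframe $1234$. There are $O(\prod\tau(N_i))$ ways to split its singleton variables as $\mu_i\mu_{i5}$. Once this is done, $\mu_5\bar\mu_{12}\bar\mu_{13}\bar\mu_{14}$ lies in a given class, and it determines $\theta_{51}$ and hence the frame. Here $\mu_{12},\mu_{13},\mu_{14}$ divide the other three variables of the subframe. Let $s$ be the total size of these three, and let $x$ be the largest $x_5$ among the frames being counted. Then $s\leq3(1+\delta-x)$, whence
$$
2x+s/2\leq(3+3\delta+x)/2\leq2-\delta.
$$
By Lemma \ref{plotkin}, each splitting gives $O(1)$ frames.

Let $\phi$ be multiplicative, with $\phi(p)=2$ and $\phi(p^\ell)=(\ell+1)^4$ for $\ell\geq2$. In the notation of Lemma \ref{local},
$$
\prod\tau(N_i)\leq\phi(N_0)\ll u^{1/2}\phi(\Delta),\qquad
q^{-x_5}\leq q^{-\nu_5}\leq2t(u\Delta)^{-1/2}.
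$$
The mass of the frame is $q^{-x_5}$ times that of its subframe. Since $\phi(\Delta)\tau(\Delta)\leq h_4(\Delta)$, Lemma \ref{conic} with $T=\Delta^{1/2}$ and Theorem \ref{cayley} bound the total by
$$
\ll\sum_{\ma k\in\mathcal K,\ K\ll R^2}\frac{h_4(\Delta)}{K\Delta^{1/2}}\ll\cL^{14+\ve}.
$$

For type (D), we have $n=q^z\Nm(\theta_{12}\gamma)$. Fix $q$ and the variables in $G_1$ and $G_2$. Of the last three variables, let $\xi$ be the product of the two smallest and $\xi'$ the product of the smallest and the largest, suitably conjugated. Both lie in given classes, and together they determine all the ratios $w_j/w_k$. There are $O(1)$ choices for $\xi$, since $\Nm\xi\leq q$. As $q^z\geq\max\{q,\Nm\xi'\}$, the sum of $q^{-z}$ is $O(\cL/q)$. Applying \eqref{divs} to $\gamma$ with $r=4$, and to $\theta_{12}$ with $r=8$, we obtain the bound
$$
\ll\sum_{q\ll R^2}q^2\cdot\frac{\cL^{8+\ve}}q\cdot\frac{\cL^{4+\ve}}q\cdot\frac\cL q\ll\cL^{14+2\ve}.
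$$

For type (E), fix $q$, the variables in $G_1$, and the product $\gamma$. The unknown part of $\theta_{35}$ is $\xi=(\bar\mu_5\mu_{34})(\mu_3\bar\mu_{45})$, and the second factor divides $\gamma$. Lemma \ref{plotkin}, with $x=0.6$ and $s=1.1$, leaves $O(1)$ choices for $\xi$. The numbers $\bar\mu_5\mu_{34}$ and $\bar\mu_4\mu_{35}$ are coprime, since they divide $\theta_{45}$ and $\theta_{54}$. So $\xi$ and $\gamma$ determine them, together with $\mu_3\bar\mu_{45}$.

The unknown part of $\theta_{51}$ is $\bar\mu_{12}\mu_5\mu_{35}\mu_{45}$. Its last three factors now divide known numbers of total size at most $1.7$. Lemma \ref{plotkin}, with $x=0.55$ and $s=1.7$, leaves $O(1)$ frames. We use $q^{-z}\leq1/q$, sum over $\gamma$ by \eqref{latt}, and sum over $G_1$ as before. The mass is $O(\cL^{10+\ve})$.
\end{proof}

\begin{lem}\label{cover}
Let $q$ be large. A marked frame of length $5$ is of one of the types {\rm(A)--(E)}, or has an asymmetric subframe of length $4$ with $4t^2\geq\Delta$.
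\end{lem}

\begin{proof}
Suppose not. Since (B) fails, all five subframes of length $4$ are asymmetric, and Lemma \ref{local} gives $\nu_j>0$ for every $j$. Thus $U+V>2$ in every labelling.

Let $a\leq b\leq c$ be the entries of a triple. Label it as $(x_5,y_{12},y_{34})$, with $V>1$. The chain $12,34$ can be continued so that $G_3$ and $G_4$ have sizes $a+b$ and $c$. Since (A) fails,
$$
\min\{1,a+b\}+\min\{1,c\}<1+\delta.
$$
Hence $a+b<1$. Moreover $z<1+\delta$ if $c\leq1$, while $a+b<\delta$ if $c>1$. Since (D) fails, we also have
\begin{equation}\label{UV}
|U-1|<\delta\ \text{ and }\ |V-1|<\delta\quad\text{whenever }z\geq1.
\end{equation}

If $y_{12}>1$, then $x_3+y_{45}$ and $x_4+y_{35}$ are less than $\delta$. This gives $V<2\delta$, contrary to \eqref{UV}. If $x_5>1$, then
$$
\|\theta_{12}\|=U+(y_{13}+y_{24})+(y_{14}+y_{23})<1+3\delta,
$$
contrary to \eqref{theta}. So no variable has size greater than $1$, and every triple has sum less than $1+\delta$.

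Suppose that $\nu_j\leq x_j$ for some $j$, say $j=5$. Since (C) fails, $x_5>1-10\delta$. Hence $y_{13}+y_{24}$ and $y_{14}+y_{23}$ are less than $11\delta$, and \eqref{theta} gives $U\geq2-23\delta$. After relabelling the first four indices, we have $x_4+y_{45}\geq1-12\delta$, and \eqref{tri} holds. The chain $12,13,14,15$ then has gain at least $1-23\delta$, which is a contradiction.

Thus $\nu_j>x_j$ for all $j$. Summing over the fifteen triples, we have
$$
\frac13\sum(z-1)=\sum_jx_j+\sum_{j<k}y_{jk}-5=\sum_j(\nu_j-x_j)>0.
$$
So every triple has sum greater than $1-14\delta$, and there is a labelling with $z\geq1$ and $V\geq U$. Each of $V+2y_{12}$ and $U+2y_{34}$ is the total of two triples. By \eqref{UV}, both $y_{12}$ and $y_{34}$ are within $15\delta$ of $1/2$, and then $x_5<31\delta$. The frame is of type (E), which is again a contradiction.
\end{proof}

To pass to longer frames, call non-zero Gaussian integers $W,W'$ equivalent modulo $q$ if $\Nm W=\Nm W'\leq2q^2R^2$ and $W/W'\equiv1\pmod q$ in the multiplicative sense. We call the equivalence classes \emph{$q$-clusters}. For $r\geq3$, the $r$-tuples of distinct elements of a $q$-cluster are precisely the tuples $\alpha\ma w$, where $(\ma w,q)$ is a marked frame and $\alpha\in\Z[i]$ satisfies $0<\Nm\alpha\leq2q^2R^2/n$. Thus a family of marked frames of mass $\mathcal M$ produces $\asymp R^2\mathcal M$ pairs consisting of a modulus and a tuple. Lemmas \ref{types} and \ref{cover}, together with \eqref{quad}, now give
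\begin{equation}\label{five}
\sum_{q>\cL^A}\#\{q\text{-clusters with at least $5$ elements}\}\ll R^2\cL^{14+\ve}.
\end{equation}
For large clusters there is a saving in $q$.

\begin{lem}\label{rich}
There is an absolute constant $m_0$ such that, for large $Q$,
$$
\sum_{q\sim Q}\#\{q\text{-clusters with at least $m_0$ elements}\}\ll R^2\cL^{O(1)}Q^{-1/50}.
$$
\end{lem}

\begin{proof}
For a non-empty subset $J$ of a cluster, let $s(J)$ be the common size of its elements after division by their greatest common divisor. Let $M$ be a large absolute constant. By Ramsey's theorem, a sufficiently large cluster contains one of the following:
\begin{enumerate}
\item nine elements with $s(J)\geq128$ for every pair $J$;
\item a set $\Omega$ of $M$ elements in which, for $|J|\leq6$, the number $s(J)$ is at most $640$ and depends only on $|J|$, to within $1/M$.
\end{enumerate}
Here we have used the fact that $s(J)$ is at most the sum of $s$ over the edges of a spanning tree of $J$.

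In the first case each pair is separated by $128$ cuts, one of which has a variable of size at least $1$. Split the nine elements by such a cut, then split the larger side, and then split its larger side. At least two elements remain together. Read backwards, this gives a chain of four pairs with gain $1$, and \eqref{gain} applies.

In the second case we ignore errors $O(1/M+1/\log q)$ in sizes. For a set $I$ of six elements and a non-empty $J\subseteq I$, we have $s(I)-s(J)=\sum\|\mu_S\|$, summed over $J\subseteq S\subsetneq I$. By M\"obius inversion, a cut of $I$ with parts of $r$ and $6-r$ elements has a variable of size $s_r$, depending only on $r\in\{1,2,3\}$.

Now choose an ordered six-tuple from $\Omega$ at random. A cut of $\Omega$ with proportions $\xi$ and $\xi'=1-\xi$ induces a specified cut of type $r$ with probability
$$
\xi^r\xi'^{\,6-r}+\xi^{6-r}\xi'^{\,r}+O(\xi\xi'/M).
$$
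The main term is non-increasing for $1\leq r\leq3$. The sum of $\xi\xi'\|\mu_S\|$ over the cuts of $\Omega$ is bounded, because $s$ is bounded on pairs. Hence $s_1\geq s_2\geq s_3$.

For the chain $12,13,14,15,16$, the sets $G_2,\dots,G_5$ have sizes
$$
s_1+4s_2+3s_3,\qquad s_1+2s_2+s_3,\qquad s_1+s_2,\qquad s_1.
$$
The first of these is $\|\theta_{12}\|/2\geq1$, so that $s_1\geq1/8$. If $3s_1+3s_2+s_3\geq17/16$, the gain is at least $1/20$ and \eqref{gain} applies.

Otherwise choose five elements of $\Omega$ of which the first four are asymmetric. This is possible, since only three points of the circle complete a given triangle to a trapezium. We have $x_j=s_1+s_2$ and $y_{jk}=s_2+s_3$, whence
$$
\nu_5-x_5=s_1+3s_2+2s_3-1\leq-1/16.
$$
Allowing for the errors, $\max\{0,\nu_5\}+1/20\leq x_5\leq1$. Given the marked subframe $1234$, its variables can be split in $O(q^\ve)$ ways, since $n\leq q^{640}$. Then \eqref{latt} leaves $O(1)$ choices for $\mu_5$. As $q^{-x_5}\leq q^{-1/20}\min\{1,qN_0^{-1/2}\}$, the bound \eqref{quad2} shows that these frames have mass $O(Q^{-1/20+\ve}\cL^{12})$. This proves the lemma.
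\end{proof}

\begin{proof}[Proof of Lemma \ref{tail}]
It suffices to show that the sum of $|C|^m$, over $q>\cL^A$ and $q$-clusters $C$ with $|C|\geq5$, is $O(R^2\cL^{14+\ve})$. For $|C|<m_0$ this follows from \eqref{five}. Now let $q\sim Q$. By Lemma \ref{rich}, the clusters with $m_0\leq|C|\leq Q^{1/(100m)}$ contribute $O(R^2\cL^{O(1)}Q^{-1/100})$. The larger ones contribute at most
$$
Q^{-4}\sum_{q\sim Q}\sum_{n\leq8Q^2R^2}(4\tau(n))^{401m}\ll R^2\cL^{O(1)}Q^{-1}.
$$
We sum over $Q$ and take $A$ large.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $M(R)$ be the sum of $\rho^{-2}$ over the frames of length $m$ with $\rho\leq R$. We shall prove that
\begin{equation}\label{goal}
M(R)=\big(1+o(1)\big)\frac{4^m(2\cL)^\kappa}{\kappa!}\prod_p\Big(1-\frac1p\Big)^\kappa\sigma_p.
\end{equation}
For fixed $\eta>0$, the error terms in \eqref{param} have sum $\ll R^2(\eta M(R)+M(R)-M(\eta R))$. Hence \eqref{goal} implies the theorem.

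Fix a large $Q_0$, and consider the boxes with $Q_0/2<Q\leq\cL^A$. If every $M_S\geq Q$, the chain $12,13,\dots,1m$ bounds the mass by $O(Q^{4-m+\ve})$. These boxes contribute $O(\cL^\kappa Q_0^{-1/2})$ in all.

Suppose that some, but not all, of the $M_S$ are at least $Q$. There are $O(\cL^{\kappa-1+\ve})$ such boxes. Take a cut with $M_S\geq Q$. Label three indices on its larger side as in \eqref{tri}, and give the label $4$ to an index on the other side. The chain $12,13,14$ bounds the mass by $O(Q^\ve)$.

Finally, if every $M_S<Q$, then $n\leq Q^\kappa$. Lemma \ref{tail}, with $Q^\kappa$ in place of $R$, bounds the mass of all such boxes with a given $Q$ by $O((\log Q)^{15})$.

Since $\kappa\geq15$, these estimates and Lemma \ref{tail} show that the frames with $q_{\ma w}>Q_0$ contribute $O(\cL^\kappa Q_0^{-1/2})+o(\cL^\kappa)$ to $M(R)$.

Let $\fd$ run over the non-zero ideals of $\Z[i]$ with $\fd=\bar\fd$. We have $\Nm\fg=\sum_{\fd\mid\fg}J(\fd)$, where $J$ is multiplicative and, for $a\geq1$,
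$$
J((1+i)^a)=2^{a-1},\qquad J(p^a)=p^{2a}(1-p^{-2})\quad(p>2).
$$
Let $M_\fd(x)$ be the sum of $1/n$ over the frames with $\fd\mid\fg$ and $n\leq x$. A frame with $q_{\ma w}\leq Q_0$ has $\Nm\fg\leq2Q_0^2$. Therefore
\begin{equation}\label{sand}
\begin{split}
\sum_{\Nm\fd\leq2Q_0^2}J(\fd)M_\fd(R^2)\leq M(R)
\leq{}&\sum_{\Nm\fd\leq2Q_0^2}J(\fd)M_\fd(2Q_0^2R^2)\\
&+O(\cL^\kappa Q_0^{-1/2})+o(\cL^\kappa).
\end{split}
\end{equation}

It remains to estimate $M_\fd(x)$ for fixed $\fd$. Let $G_\fd$ be the image in $(\Z[i]/\fd)^*$ of the elements of $\Q(i)$ of norm $1$ that are coprime to $\fd$. It is generated by $i$ and the quotients $\pi/\bar\pi$. By weak approximation on the circle, its order is multiplicative in $\fd$ and can be computed locally. For odd $p$ we have $|G_{p^a}|=p^a(1-\chi(p)/p)$. The $2$-adic elements of norm $1$ are $i^r(1+2iy)/(1-2iy)$, with $y\in\Z_2$. Hence $|G_{(1+i)^a}|$ is $1$ for $a\leq1$, and $2^{\lceil a/2\rceil}$ for $a\geq2$.

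For the moment allow the $w_j$ to coincide. The condition $\fd\mid\fg$ says that $n$ is coprime to $\fd$ and that $w_j/w_1$ is trivial in $G_\fd$ for $2\leq j\leq m$. We detect this with characters $\chi_2,\dots,\chi_m$ of $G_\fd$. Summation over the units gives zero unless every $\chi_j(i)=1$, and then it gives $4^m$. In that case
$$
\psi_S(\mu)=\prod_{j\in S}\chi_j(\mu/\bar\mu)
$$
is a Hecke character of finite order, for each non-empty $S\subseteq\{2,\dots,m\}$. We obtain
$$
\sum_{\ma w}n^{-s}\prod_{j\geq2}\chi_j(w_j/w_1)
=4^m\prod_{\substack{p=\pi\bar\pi\text{ split}\\p\nmid\Nm\fd}}
\Big(1+\sum_S\frac{\psi_S(\pi)+\psi_S(\bar\pi)}{p^s}+O(p^{-2s})\Big).
$$
This is $\prod_SL(s,\psi_S)$ times a function holomorphic near $s=1$. Its pole has order less than $\kappa$ unless all the $\chi_j$ are trivial.

For the trivial characters, the coefficient of $p^{-\ell s}$ in the Euler factor counts the vectors in $\Z^m$ with minimum $0$ and maximum $\ell$. For $\ell\geq1$ there are $(\ell+1)^m-2\ell^m+(\ell-1)^m$ of these, so the factor at $s=1$ is $E_p$. Tuples with two equal entries contribute $O((s-1)^{1-2^{m-2}})$ as $s\to1^+$, and may be removed again. The Hardy--Littlewood--Karamata Tauberian theorem now yields
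$$
M_\fd(x)=\big(1+o(1)\big)\frac{4^m(\log x)^\kappa}{\kappa!\,|G_\fd|^{m-1}}
\prod_{p\mid\Nm\fd}E_p^{-1}\prod_p\Big(1-\frac1p\Big)^\kappa E_p.
$$

We insert this into \eqref{sand}, and let $R\to\infty$ and then $Q_0\to\infty$. The sum over $\fd$ converges absolutely, because $m\geq5$. On summing geometric series, we find that
$$
E_p+\sum_{a\geq1}\frac{J(p^a)}{|G_{p^a}|^{m-1}}=\sigma_p\quad(p>2),\qquad
1+\sum_{a\geq1}\frac{J((1+i)^a)}{|G_{(1+i)^a}|^{m-1}}=\sigma_2.
$$
This establishes \eqref{goal}, and with it Theorem \ref{main}.

\end{document}
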